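# The front of a catalytic branching random walk with arbitrary jumps and finite offspring mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a supercritical catalytic branching random walk on $\mathbb Z^d$ with finitely many catalysts. We assume only that the walk is irreducible and that the offspring means are finite. In every region where the population is sparse, we show that it is close in total variation to an explicit mixed Poisson process. In the light-tailed setting of Carmona and Hu, we deduce that the centred maximum is asymptotically a randomly shifted discrete Gumbel variable, for every period and every offspring law of finite mean. Their linear centring is valid if and only if the $L\log L$ condition holds. When that condition fails, we find the asymptotics of the delay. When it holds, we determine the almost sure upper and lower envelopes of the maximum.

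## 1. Model, previous work and results

### 1.1 The model

Let $S$ be an irreducible random walk on $\mathbb Z^d$ with kernel $P$ and period $p$. Its cyclic classes $G_n$, $n\in\mathbb Z$, depend on $n$ modulo $p$. They satisfy $S_n-S_0\in G_n$ and $G_n+G_k=G_{n+k}$.

Let $\mathcal C\ni0$ be a finite set of catalysts. At each step, a particle at $x$ is replaced by a random number $N_x$ of children, placed independently with law $P(x,\cdot)$. Different particles act independently. We have $N_x=1$ off $\mathcal C$, and $m_x=\mathbb EN_x\in(0,\infty)$.

Let $Z_n$ be the counting measure of the particles at time $n$, with $Z_0=\delta_0$. When $d=1$, let $M_n$ be the rightmost position. Put
$$\mathcal S=\{Z_n(\mathcal C)>0\text{ infinitely often}\},\qquad \tau=\inf\{j\ge1:S_j\in\mathcal C\},$$
$$\Gamma(\lambda,m)_{ab}=m_a\mathbb E_a[e^{-\lambda\tau};\tau<\infty,\ S_\tau=b]\qquad(a,b\in\mathcal C).$$
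We always assume **supercriticality**: the Perron root of $\Gamma(0,m)$ exceeds $1$. The Malthusian parameter $r=r(m)>0$ is the number for which $\Gamma(r,m)$ has Perron root $1$.

The next two conditions are assumed only where stated.

* **(LL)** $\mathbb E[N_a\log^+N_a]<\infty$ for all $a\in\mathcal C$.
* **(Cr)** $d=1$, and $\psi(t)=\log\mathbb E_0e^{tS_1}$ is finite near some $\theta>0$ with $\psi(\theta)=r$.

Under (Cr), put $\alpha=r/\theta$, $v=\psi'(\theta)$ and $s=1-\alpha/v$. Strict convexity gives $\mathbb E_0S_1<\alpha<v$, so $0<s<1$.

### 1.2 Previous work

Carmona and Hu [1] proved that $M_n/n\to\alpha$ on $\mathcal S$ under (Cr). Their main fluctuation theorem identifies the limit laws of $M_n-\alpha n$ for one catalyst, an aperiodic walk and $\mathbb EN^2<\infty$. They suggested that (LL) might suffice, and left general periodic walks open.

The strongest later lattice results I know are due to Bulinskaya. They concern the continuous-time model with finitely many catalysts:

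* limit laws for directional maxima on $\mathbb Z^d$, under (LL) and finiteness of all exponential moments of the jumps [2];
* a limit law for the maximum on $\mathbb Z$, under (LL), regularly varying jump tails and a single-big-jump hypothesis [3];
* the first-order shape of the front for semi-exponential jumps [4].

For Brownian motion with localised branching, mixed Poisson limits near the front were obtained by Bocharov [5], Nishimori [6], and Hebbar and Koralov [7]. For binary catalytic branching Brownian motion, Bocharov [8] found the leading constants of the almost sure upper ($\log t$) and lower ($\log\log t$) fluctuations.

Each of these results treats a particular class of motions. I know of no limit law for the front without (LL).

### 1.3 The intensity

Take positive left and right Perron vectors $(\nu(a))_{a\in\mathcal C}$ and $(\phi(a))_{a\in\mathcal C}$ of $\Gamma(r,m)$. Let $\tau_0=\inf\{j\ge0:S_j\in\mathcal C\}$, and set
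$$q_a(j,y)=\mathbb P_a(S_j=y,\ \tau\ge j),\qquad g(j,y)=\sum_{a\in\mathcal C}m_a\nu(a)q_a(j,y).$$
The formulas
$$\nu(y)=\sum_{j\ge1}e^{-rj}g(j,y),\qquad \phi(x)=\mathbb E_x[e^{-r\tau_0}\phi(S_{\tau_0});\tau_0<\infty]$$
extend both vectors to $\mathbb Z^d$. We normalise so that $\nu$ is a probability measure and $\nu(\phi)=1$.

Define a norming sequence by
$$c_{n+1}=c_ne^{r_n},\qquad r_n=r(m^{(n)}),\qquad m_x^{(n)}=\mathbb E[N_x;N_x\le c_n].$$
Here $c_0\ge1$ is so large that $m^{(0)}$ is positive and supercritical. Then $0<r_0\le r_n\uparrow r$. Hence $\ell_n=c_ne^{-rn}$ is nonincreasing and $\log\ell_n=o(n)$. Let $\ell_\infty$ be its limit.

Finally, put $b_k(a)=p\,c_km_a\nu(a)\mathbf 1_{G_k}(a)$ and
$$\mu_n(y)=\sum_{k=0}^{n-1}\sum_{a\in\mathcal C}b_k(a)q_a(n-k,y)=p\,\mathbf 1_{G_n}(y)\sum_{j=1}^nc_{n-j}\,g(j,y).\tag{1}$$
Proposition 6 below shows that
$$W=\lim_{n\to\infty} Z_n(\phi)/c_n$$
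exists and is finite a.s., and that $\{W>0\}=\mathcal S$ a.s., an event of positive probability.

### 1.4 New results

The main theorem needs no assumption on the jump tails, the period, the dimension, or higher offspring moments.

**Theorem 1.** Let $A_n\subset\mathbb Z^d$ be arbitrary sets. Given the branching process, let $\Pi_n$ be a Poisson process of intensity $W\mu_n$.

(a) Suppose $\sup_n\mu_n(A_n)<\infty$. Conditionally on any fixed event $E$ of the branching process with $\mathbb P(E)>0$, the total variation distance between the laws of $Z_n|_{A_n}$ and $\Pi_n|_{A_n}$ tends to $0$.

(b) If $\mu_n(A_n)\to\infty$, then $Z_n(A_n)/\mu_n(A_n)\to W$ in probability.

(c) We have
$$\sup_{A\subset\mathbb Z^d}\left|\mathbb P(Z_n(A)=0\mid\mathcal S)-\mathbb E[e^{-W\mu_n(A)}\mid\mathcal S]\right|\to0.$$

(d) Under (LL), statements (a)–(c) also hold with $\mu_n$ replaced by $\mu_n^*=p\,c_n\mathbf 1_{G_n}\nu$.

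Part (c) gives the asymptotic law of the maximum of any function of the particle positions, such as a coordinate or a norm.

For the next theorem, let $\gamma_a=\partial r/\partial m_a>0$ and
$$L(x)=\sum_{a\in\mathcal C}\gamma_a\mathbb E[N_a\min(\log^+N_a,x)],\qquad \kappa=\frac1v\sum_{a\in\mathcal C}(m_a-1)\nu(a)e^{\theta a}.$$
We shall see that $\kappa>0$. For large $n$, define the centring $a_n$ by
$$x_n=\max\{y:\mu_n(y)\ge1\},\qquad a_n=x_n+\theta^{-1}\log\mu_n(x_n).$$

**Theorem 2.** Assume (Cr).

(a) We have
$$\sup_{y\in G_n}\left|\mathbb P(M_n\le y\mid\mathcal S)-\mathbb E\left[\exp\left(-\frac{We^{-\theta(y-a_n)}}{e^{p\theta}-1}\right)\,\middle|\,\mathcal S\right]\right|\to0.$$
For each fixed $K$, Theorem 1(a) holds on $[a_n-K,\infty)$ with the intensity $We^{-\theta(y-a_n)}\mathbf 1_{G_n}(y)$.

(b) If (LL) holds, then $\ell_\infty>0$ and $a_n=\alpha n+\theta^{-1}\log(p\kappa\ell_\infty)+o(1)$.

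(c) If (LL) fails, then
$$\alpha n-a_n\sim\frac{L(rsn)}{r\theta}\to\infty.$$

In particular, $M_n-\alpha n$ is tight given $\mathcal S$ **if and only if** (LL) holds.

For example, take one catalyst with $\mathbb P(N>x)\sim A\,x^{-1}(\log x)^{-1-\beta}$. Then $\mathbb E[N;N>e^u]\sim A/(\beta u^\beta)$. The delay $\alpha n-a_n$ is therefore asymptotic to
$$\frac{\gamma_0A\,(rsn)^{1-\beta}}{r\theta\beta(1-\beta)}\quad\text{if }0<\beta<1,\qquad \frac{\gamma_0A}{r\theta}\log n\quad\text{if }\beta=1.$$
The fluctuations around $a_n$ remain of order one.

**Theorem 3.** Assume (Cr) and (LL), and put $c^*=p\kappa\ell_\infty/(e^{p\theta}-1)$.

(a) For every real sequence $(f_n)$, monotone or not, $\mathbb P(M_n>\alpha n+f_n\text{ i.o.}\mid\mathcal S)$ equals $0$ if $\sum_ne^{-\theta f_n}<\infty$, and equals $1$ otherwise.

(b) Almost surely on $\mathcal S$,
$$\liminf_{n\to\infty}\left(M_n-\alpha n+\theta^{-1}\log\log n\right)=\theta^{-1}\log(c^*W).$$

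Theorem 1 also covers heavy tails without (LL).

**Corollary 4.** Let $d=p=1$, and suppose that $S_1^+$ is subexponential, with tail $\bar F(x)=\mathbb P_0(S_1>x)$. Then
$$\sup_x\left|\mathbb P(M_n\le x\mid\mathcal S)-\mathbb E\left[\exp\left(-\frac{Wc_n\bar F(x)}{1-e^{-r}}\right)\,\middle|\,\mathcal S\right]\right|\to0.$$

All results concern the discrete-time model of [1]. The method is to determine the almost sure birth rate at the catalysts, and then to enclose the process between two Poisson systems of independent excursions. Below, $C$ and $c$ denote positive constants that may change, and $\|\cdot\|$ is the supremum norm.

## 2. Growth of the population

This section proves a theorem of Seneta–Heyde type. Such normings, and the use of truncation to study them, are classical; see [9]. We give a full proof because we need a multitype, periodic, almost sure version with explicit constants.

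Write $Tf(x)=e^{-r}m_xPf(x)$ and $T_nf(x)=e^{-r_n}m_x^{(n)}Pf(x)$. Then $T_n\to T$ in operator norm. Decomposing by the first step gives $T\phi=\phi$, and decomposing by the last step gives $\nu T=\nu$. Iterating the latter identity yields
$$\nu(y)=\sum_{a\in\mathcal C}(m_a-1)\nu(a)\sum_{j\ge1}e^{-rj}P^j(a,y).\tag{2}$$

**Lemma 5.** (i) There are positive functions $\phi_n$ with $T_n\phi_n=\phi_n$ and $\|\phi_n-\phi\|\to0$, such that $\varepsilon_n=\|\phi_{n+1}-\phi_n\|$ is summable.

(ii) We have $p\,\nu(\phi\mathbf 1_{G_i})=1$ for every $i$, and, as $J\to\infty$,
$$\delta_J:=\sup_x\sup_{\|f\|\le1}\left|T^Jf(x)-p\,\phi(x)\nu(f\mathbf 1_{x+G_J})\right|\to0.$$

*Proof.* (i) The matrix $\Gamma(\lambda,m)$ is irreducible and is smooth in $\lambda>0$ and positive $m$. Its Perron root is simple, so the root and the normalised Perron vectors are smooth. The root has strictly negative derivative in $\lambda$ and strictly positive derivative in each $m_a$. Thus $r(m)$ is smooth and $\gamma_a>0$.

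Define $\phi_n$ like $\phi$, using $m^{(n)}$ and the normalisation $\phi_n(0)=\phi(0)$. The functions $\lambda\mapsto e^{-\lambda j}$, $j\ge0$, are uniformly Lipschitz on $[r_0,r]$. Hence $\|\phi_n-\phi\|\to0$ and $\varepsilon_n\le C\sum_a(m_a^{(n+1)}-m_a^{(n)})$, which is summable.

(ii) The kernel $T(x,y)\phi(y)/\phi(x)$ is stochastic and irreducible, has period $p$, and has invariant probability $\phi\nu$. This gives the first claim. The convergence theorem for Markov chains gives, for $a,b\in\mathcal C$,
$$T^n(a,b)=p\,\phi(a)\nu(b)\mathbf 1_{G_n}(b-a)+o(1).\tag{3}$$
Decompose a path by its first and last visits to $\mathcal C$ during $[0,J-1]$. Up to an error of at most $e^{-rJ}$, $T^Jf(x)$ equals
$$\sum_{\substack{i\ge0,\ j\ge1\\i+j\le J}}\ \sum_{a,b\in\mathcal C}e^{-r(i+j)}\,\mathbb P_x(\tau_0=i,S_i=a)\,T^{J-i-j}(a,b)\,m_b\sum_yq_b(j,y)f(y).$$
The summands are bounded by $Ce^{-r(i+j)}$, uniformly in $x,f,J$. If $a-x\in G_i$ and $y-b\in G_j$, then $b-a\in G_{J-i-j}$ is equivalent to $y-x\in G_J$. Insert (3) and use dominated convergence. ∎

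Let $B_n(a)$ be the total number of children of the particles located at $a$ at time $n$.

**Proposition 6.** The limit $W=\lim Z_n(\phi)/c_n$ exists and is finite a.s. We have $\{W>0\}=\mathcal S$ a.s., and $\mathbb P(\mathcal S)>0$. For each $a\in\mathcal C$, almost surely
$$B_n(a)/b_n(a)\to W\quad\text{along the }n\text{ with }a\in G_n.\tag{4}$$
For all other $n$, $B_n(a)=b_n(a)=0$.

*Proof.* Since $c_{n+1}/c_n\ge e^{r_0}$, summing geometric series gives
$$\sum_nc_n\mathbb P(N_a>c_n)\le Cm_a,\qquad \sum_nc_n^{-1}\mathbb E[N_a^2;N_a\le c_n]\le Cm_a.\tag{5}$$
In particular, $\sigma_n=c_n^{-1}\big(1+\sum_a\mathbb E[N_a^2;N_a\le c_n]\big)$ is summable.

Start a copy of the process at time $k$ from one particle at $a_0\in\mathcal C\cap G_k$. At each time $n\ge k$, delete every new family of size greater than $c_n$. Call the resulting process $\hat Z_n$, and put $Y_n=\hat Z_n/c_n$. For bounded $f$, the variables
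$$D_n(f)=Y_{n+1}(f)-Y_n(T_nf)$$
are martingale differences. The constants below do not depend on $k$.

*Step 1: first moments.* Put $t_n=\mathbb EY_n(1)$, $u_n=\mathbb EY_n(\phi_n)$ and $U_n=c_k^{-1}+\max_{k\le i\le n}u_i$. The population grows only at catalysts, so
$$\mathbb E\hat Z_{n+1}(1)\le1+C\sum_{i=k}^{n}\mathbb E\hat Z_i(\mathcal C).$$
The $\phi_i$ are uniformly bounded below on $\mathcal C$, and $\sum_{i\le n}c_i\le Cc_n$. Hence $t_{n+1}\le CU_n$. Also $u_{n+1}\le u_n+\varepsilon_nt_{n+1}$, so $U_{n+1}\le(1+C\varepsilon_n)U_n$. It follows that
$$\sup_{n\ge k}t_n\le C/c_k.\tag{6}$$

*Step 2: convergence of $Y_n(\phi_n)$.* Families are conditionally independent, so (6) gives
$$\mathbb ED_n(f)^2\le C\|f\|^2\sigma_n.\tag{7}$$
Write
$$Y_{n+1}(\phi_{n+1})-Y_n(\phi_n)=D_n(\phi_n)+Y_{n+1}(\phi_{n+1}-\phi_n).$$
The first terms on the right sum to an $L^2$-bounded martingale. The second terms are absolutely summable in $L^1$. Thus $Y_n(\phi_n)$ converges a.s. and in $L^1$ to some $\hat W$, and
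$$\mathbb E\hat W\ge c_k^{-1}\Big(\phi_k(a_0)-C\sum_{n\ge k}\varepsilon_n\Big)>0\quad\text{for large }k.\tag{8}$$

*Step 3: other test functions.* Fix $J$ and $f$ with $\|f\|\le1$. The difference $Y_{n+J}(f)-Y_n(T_n\cdots T_{n+J-1}f)$ is a sum of $J$ terms $D_{n+i}(\cdot)$, with deterministic and uniformly bounded arguments. By (7) it tends to $0$ a.s. Since $Y_n$ is supported on $G_n$, Lemma 5 gives
$$\left|Y_{n+J}(f)-p\,\nu(f\mathbf 1_{G_{n+J}})Y_n(\phi_n)\right|\le(\delta_J+o(1))Y_n(1)+o(1).$$
Taking $f=1$ and $\delta_J<1/2$ shows that $\sup_nY_n(1)<\infty$ a.s. Letting $J\to\infty$ then gives
$$Y_n(f)-p\,\hat W\nu(f\mathbf 1_{G_n})\to0\quad\text{a.s.}$$
In particular $Y_n(\phi)\to\hat W$. The truncated birth counts satisfy
$$\mathbb E\big(\hat B_n(a)-m_a^{(n)}\hat Z_n(a)\big)^2\le Cc_n^2\sigma_n.$$
Taking $f=\mathbf 1_{\{a\}}$ therefore proves (4) for the truncated process.

*Step 4: removing the truncation.* Take $a_0=0$ and $k$ a multiple of $p$. Use the original process, with its clock shifted by $k$, as the copy. By (5) and (6), the probability that any family is ever deleted is at most $C/c_k$. If none is deleted, then $Z_n=\hat Z_{n+k}$ for all $n$. Since $c_{n+k}/c_n\to e^{rk}$, on that event $W=e^{rk}\hat W$ exists and (4) holds. As $k$ is arbitrarily large, both conclusions hold a.s.

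*Step 5: positivity.* Off $\mathcal S$ the population is bounded, so $W=0$. By (8), the process started at any catalyst satisfies $\liminf Z_n(\phi)/c_n>0$ with probability at least some $\delta>0$. Let $(\mathcal F_n)$ be the natural filtration. The branching property gives
$$\mathbb P(W>0\mid\mathcal F_n)\ge\delta\,\mathbf 1_{\{Z_n(\mathcal C)>0\}}.$$
Lévy's zero–one law now gives $\mathcal S\subset\{W>0\}$ a.s., and the case $n=0$ gives $\mathbb P(\mathcal S)\ge\delta$. ∎

**Lemma 7.** We have $\ell_\infty>0$ if and only if (LL) holds. Otherwise $-\log\ell_n\sim L(rn)/r$.

*Proof.* Let $h(u)=\sum_a\gamma_a\mathbb E[N_a;N_a>e^u]$. This function is nonincreasing, and $L(x)=\int_0^xh$. Thus $L$ is concave, and it is bounded exactly under (LL). Smoothness of $r$ gives $r-r_k=(1+o(1))h(\log c_k)$. Also
$$\log(\ell_0/\ell_n)=\sum_{k<n}(r-r_k),\qquad \log c_{k+1}-\log c_k\to r.$$
Comparing the sum with the integral of $h$ proves the criterion. In the divergent case it gives $-\log\ell_n\sim L(\log c_n)/r$. Finally, $L(\log c_n)\sim L(rn)$ by concavity, since $\log c_n\sim rn$. ∎

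## 3. The Poisson approximation

### 3.1 Early particles do not reach sparse regions

The following lemma takes the place of any tail assumption on the walk.

**Lemma 8.** If $\sup_n\mu_n(A_n)<\infty$, then $\mathbb P_a(S_{n-k}\in A_n)\to0$ for every fixed $k\in\mathbb Z$ and $a\in G_k$.

*Proof.* We first recall the standard fact that
$$d_{TV}\big(P^{n+p}(0,\cdot),P^n(0,\cdot)\big)\to0.\tag{9}$$
Indeed, for every large multiple $l$ of $p$ we can write $P^l=(1-\beta)I+\beta Q$, with $Q$ stochastic and $0<\beta<1$. Then $P^{lj}$ is a $\mathrm{Bin}(j,\beta)$ mixture of powers of $Q$. The distance between $\mathrm{Bin}(j,\beta)$ and $\mathrm{Bin}(j+1,\beta)$ tends to $0$. This proves (9) with $l$ in place of $p$. Using both $l$ and $l+p$ gives (9).

Let $K\ge0$ be a multiple of $p$, and let $n>K$. Decomposing by the last visit to $\mathcal C$ before the final time gives
$$\mathbb P_0(S_{n-K}\in A_n)=\sum_{i=K}^{n-1}\sum_{b\in\mathcal C\cap G_i}\mathbb P_0(S_{i-K}=b)\,q_b(n-i,A_n)\le\frac{C\mu_n(A_n)}{c_K}.$$
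By (9), $\limsup_n\mathbb P_0(S_n\in A_n)\le C/c_K$. Since $K$ is arbitrary, $\mathbb P_0(S_n\in A_n)\to0$.

Now choose $k'\ge0$ with $k'\equiv k\pmod p$ and $P^{k'}(0,a)>0$. Then
$$P^{k'}(0,a)\,\mathbb P_a(S_{n-k}\in A_n)\le\mathbb P_0(S_{n-k+k'}\in A_n),$$
and the right side tends to $0$ by (9). ∎

### 3.2 Construction from excursions

For each $k\ge0$ and $a\in\mathcal C$, take the following objects, all independent:

* copies $N_{k,a,i}$, $i\ge1$, of $N_a$;
* walks $\xi_{k,a,i}$, $i\ge1$, started at $a$;
* a unit-rate Poisson counting process $R_{k,a}$.

Set $B_k(a)=\sum_{i\le Z_k(a)}N_{k,a,i}$. The $i$-th of these children follows $\xi_{k,a,i}$ until that walk returns to $\mathcal C$. Let $\zeta^n_{k,a,i}$ be the unit mass at $\xi_{k,a,i}(n-k)$ if the return time is at least $n-k$, and zero otherwise. Its mean measure is $q_a(n-k,\cdot)$, and for $n\ge1$,
$$Z_n=\sum_{k<n}\sum_a\sum_{i\le B_k(a)}\zeta^n_{k,a,i}.\tag{10}$$

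For $w>0$, define $Z_n^w$ by (10) with $B_k(a)$ replaced by $R_{k,a}(wb_k(a))$. This is a Poisson process of intensity $w\mu_n$.

By Chebyshev's inequality and Borel–Cantelli, $R_{k,a}(wb_k(a))/b_k(a)\to w$ a.s. along the $k$ with $a\in G_k$. Together with (4), this gives the following comparison. Almost surely, for every rational $w>0$ and all $n\ge1$,
$$Z_n^w\le Z_n+V_n\ \text{ if }w<W,\qquad Z_n\le Z_n^w+V_n\ \text{ if }w>W.\tag{11}$$
Here $V_n$ is the contribution of a finite random set of excursions. This set depends on $w$ but not on $n$.

### 3.3 Proof of Theorem 1

(a) Let $\bar\mu=\sup_n\mu_n(A_n)$. Let $\mathcal H_K$ be generated by all the objects with $k<K$. The variable $W_K=Z_K(\phi)/c_K$ is $\mathcal H_K$-measurable. Define
$$Z_n'=\sum_{K\le k<n}\sum_a\ \sum_{i\le R_{k,a}(W_Kb_k(a))}\zeta^n_{k,a,i}.$$
Given $\mathcal H_K$, this is a Poisson process of intensity $W_K\mu_n^K$, where $\mu_n^K$ is the part of (1) with $k\ge K$.

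Fix $\varepsilon>0$. Let $\Omega_K$ be the event that, for all $k\ge K$ and $a\in\mathcal C\cap G_k$, both $B_k(a)$ and $R_{k,a}(W_Kb_k(a))$ lie in
$$I_{k,a}=[(W_K-\varepsilon)b_k(a),\ (W_K+\varepsilon)b_k(a)].$$
Then $\mathbb P(\Omega_K)\to1$ as $K\to\infty$. For the birth counts this follows from Proposition 6. For the Poisson counts, the conditional failure probability is at most $CW_K\varepsilon^{-2}\sum_{k\ge K}c_k^{-1}$, which tends to $0$ a.s.

On $\Omega_K$, the restrictions of $Z_n$ and $Z_n'$ to $A_n$ can differ in only two ways.

1. An excursion used in (10) with $k<K$ contributes to $A_n$. There are a.s. finitely many such excursions. By Lemma 8, each fixed label contributes with probability tending to $0$. So this case has probability $o(1)$ as $n\to\infty$.

2. An excursion with $k\ge K$ and $i\in I_{k,a}$ contributes to $A_n$. The intervals are $\mathcal H_K$-measurable, and these excursions are independent of $\mathcal H_K$. For large $K$, this case therefore has probability at most
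$$\sum_{K\le k<n}\ \sum_{a\in\mathcal C\cap G_k}(2\varepsilon b_k(a)+1)\,q_a(n-k,A_n)\le3\varepsilon\bar\mu.$$

The total variation distance between two Poisson processes is at most the $\ell^1$ distance between their intensities. Also $(\mu_n-\mu_n^K)(A_n)\to0$ by Lemma 8. Approximate $\mathbf 1_E$ by $\mathbb P(E\mid\mathcal H_K)$, and let $F$ range over the $[0,1]$-valued functions of a configuration. We obtain
$$\begin{aligned}\limsup_n\sup_F&\left|\mathbb E[\mathbf 1_EF(Z_n|_{A_n})]-\mathbb E[\mathbf 1_EF(\Pi_n|_{A_n})]\right|\\
&\le2\,\mathbb E|\mathbf 1_E-\mathbb P(E\mid\mathcal H_K)|+\mathbb P(\Omega_K^c)+3\varepsilon\bar\mu+\mathbb E\min(1,\bar\mu|W-W_K|).\end{aligned}$$
Let $K\to\infty$, and then $\varepsilon\to0$.

(b) For each $w$, $Z_n^w(A_n)/\mu_n(A_n)\to w$ in probability. The mass of $V_n$ is a.s. bounded in $n$. Apply (11) with rationals on either side of $W$, using only the upper bound when $W=0$.

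(c) Any sequence of sets has a subsequence along which $\mu_n(A_n)$ is bounded or tends to infinity. In the first case, use (a) with $E=\mathcal S$. In the second, both terms tend to $0$, by (b) and because $W>0$ on $\mathcal S$.

(d) For every integer $k<n$, possibly negative, put
$$\beta_{n,k}=p\,e^{rk}\sum_{a\in\mathcal C\cap G_k}m_a\nu(a)q_a(n-k,\cdot).$$
This measure has mass at most $Ce^{rk}$. We have $\mu_n=\sum_{0\le k<n}\ell_k\beta_{n,k}$ and $\mu_n^*=\ell_n\sum_{-\infty<k<n}\beta_{n,k}$. Hence, for $n>K\ge0$,
$$\sum_{y\in A_n}|\mu_n(y)-\mu_n^*(y)|\le C\sum_{k<K}\beta_{n,k}(A_n)+\Big(1-\frac{\ell_\infty}{\ell_K}\Big)\mu_n(A_n).$$
For fixed $K$ the first term is bounded. By Lemma 7, $\ell_\infty/\ell_K\to1$. So $\mu_n(A_n)$ and $\mu_n^*(A_n)$ are bounded together, and they are asymptotically equivalent if either tends to infinity. In the bounded case the first term tends to $0$, by Lemma 8 and dominated convergence. The $\ell^1$ distance on $A_n$ then tends to $0$. This proves (d). ∎

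### 3.4 Proof of Corollary 4

We use two standard properties of subexponential laws [10, Ch. 3]:

* $\mathbb P_a(S_j>x)\sim j\bar F(x)$ as $x\to\infty$, for fixed $a$ and $j$;
* Kesten's bound: for each $\varepsilon>0$, $\mathbb P_a(S_j>x)\le Ce^{\varepsilon j}\bar F(x)$ for all $j\ge1$, $x\ge0$ and $a\in\mathcal C$.

Summing (2) over $y$ gives $\sum_a(m_a-1)\nu(a)=e^r-1$. Thus (2) and dominated convergence give
$$\nu((x,\infty))\sim(e^r-1)\sum_{j\ge1}je^{-rj}\bar F(x)=\frac{\bar F(x)}{1-e^{-r}}.$$
In (1), we have $c_{n-j}/c_n\le e^{-r_0j}$, and $c_{n-j}/c_n\to e^{-rj}$ for each $j$. Kesten's bound with $\varepsilon=r_0/2$ then shows that
$$\mu_n((x,\infty))/c_n-\nu((x,\infty))=o(\bar F(x))\quad\text{as }n\to\infty,\text{ uniformly in }x\ge0.$$
Theorem 1(c) now gives the claim along any sequence of levels tending to $+\infty$. Along levels bounded above, both terms in the claim tend to $0$. ∎

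## 4. Proof of Theorem 2

Assume (Cr), and let $z_0$ be a possible step of the walk. Then $G_n=nz_0+p\mathbb Z$.

The maximal span $p'$ of the step law equals $p$. Indeed, all steps lie in $G_1$, so $p\mid p'$. Irreducibility gives $\gcd(z_0,p')=1$, so every return time is a multiple of $p'$, and $p'\mid p$.

Let $\mathbb P^t$ be the law of the walk with steps tilted by $e^{tx-\psi(t)}$. We use two classical results [11, Chs. XI and XV].

* **Renewal theorem.** $U(y)=\sum_{j\ge1}\mathbb P_0^\theta(S_j=y)$ is bounded and tends to $1/v$ as $y\to+\infty$.
* **Local limit theorem.** As $j\to\infty$, uniformly in $y\in G_j$ and in $t$ near $\theta$,
$$\sqrt j\,\mathbb P_0^t(S_j=y)=\frac{p}{\sqrt{2\pi\psi''(t)}}\exp\Big(-\frac{(y-j\psi'(t))^2}{2j\psi''(t)}\Big)+o(1).$$

The usual Fourier proof of the latter is uniform in $t$. This is because the tilted laws have a common support, jointly continuous characteristic functions, bounded third moments and variances bounded below.

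Define
$$\tilde g(j,y)=e^{\theta y-rj}g(j,y)=\sum_am_a\nu(a)e^{\theta a}\,\mathbb P_a^\theta(S_j=y,\tau\ge j).$$
For $y\in G_n$, formula (1) becomes
$$\mu_n(y)=p\,e^{rn-\theta y}H_n(y),\qquad H_n(y)=\sum_{j=1}^n\ell_{n-j}\,\tilde g(j,y).\tag{12}$$

Put $e_a=\mathbb P_a^\theta(\tau=\infty)$. The tilted walk is transient, so $e_a>0$ for some $a\in\mathcal C$. As $y\to+\infty$,
$$\sum_{j\ge1}\mathbb P_a^\theta(S_j=y,\tau\ge j)=U(y-a)-\sum_b\mathbb P_a^\theta(\tau<\infty,S_\tau=b)\,U(y-b)\to\frac{e_a}v.$$
On the other hand, (2) gives $\sum_j\tilde g(j,y)=e^{\theta y}\nu(y)\to\kappa$. Consequently
$$\sum_{j\ge1}\tilde g(j,y)\to\kappa=\frac1v\sum_am_a\nu(a)e^{\theta a}e_a>0.\tag{13}$$
Since $U$ and $(\ell_k)$ are bounded, we also have
$$\mu_n(y)\le Ce^{-\theta(y-\alpha n)}\quad\text{for all }n,y.\tag{14}$$

Without (LL), the weights $\ell_{n-j}$ may move the main contribution to $H_n$ outside the central limit window. We therefore need a ratio estimate on a wider range.

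**Lemma 9.** If $j\to\infty$ and $y/j\to v$, then
$$\tilde g(j,y+p)-\tilde g(j,y)=o\Big(\sum_{i=0}^{p-1}\tilde g(j+i,y)\Big).$$

*Proof.* Choose $t\to\theta$ with $\psi'(t)=y/j$. For fixed integers $i,z$, put $j'=j+i$ and $y'=y+z$. Then
$$\mathbb P_a^t(S_{j'}=y',\tau\ge j')=\mathbb P_a^t(S_{j'}=y')-\sum_{l<j'}\sum_{b\in\mathcal C}\mathbb P_a^t(\tau=l,S_l=b)\,\mathbb P_b^t(S_{j'-l}=y').$$
Here $\mathbb P_a^t(\tau=l,S_l=b)$ is continuous in $t$ and is at most $e^{t(b-a)-l\psi(t)}\le Ce^{-rl/2}$. The terms with $l>j'/2$ are thus exponentially small. Apply the local limit theorem and dominated convergence to the others. This gives
$$\mathbb P_a^t(S_{j'}=y',\tau\ge j')=\frac{p}{\sqrt{2\pi j\psi''(\theta)}}\big(e_a\mathbf 1_{G_{j'}}(y'-a)+o(1)\big).$$
Changing the tilt back to $\theta$, we find
$$\tilde g(j+i,y+z)=\frac{p\,e^{(\theta-t)y+j(\psi(t)-r)}}{\sqrt{2\pi j\psi''(\theta)}}\Big[\sum_am_a\nu(a)e^{\theta a}e_a\mathbf 1_{G_{j+i}}(y+z-a)+o(1)\Big].$$
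The prefactor does not depend on $i$ or $z$. The sum in brackets is the same for $z=0$ and $z=p$. Its total over $i=0,\dots,p-1$ is $v\kappa>0$. ∎

**Lemma 10.** Let $y_n\in G_n$ with $y_n/n\to\alpha$.

(i) For large $n$, $H_n(y_n)\ge\kappa\ell_n/2$. Under (LL), $H_n(y_n)\to\kappa\ell_\infty$. Otherwise $-\log H_n(y_n)\sim L(rsn)/r$.

(ii) We have
$$\sum_{i\ge0}\left|\frac{\mu_n(y_n+ip)}{\mu_n(y_n)}-e^{-ip\theta}\right|\to0.$$

*Proof.* For small $\eta>0$, let $\mathcal J_n=\{j:|j-(1-s)n|\le\eta n\}$. Under $\mathbb P^\theta$, the steps have mean $v$ and finite exponential moments near $0$. Since $(1-s)v=\alpha$, Chernoff's bound gives, for large $n$,
$$\sum_{j\notin\mathcal J_n}\big(\tilde g(j,y_n)+\tilde g(j,y_n+p)\big)\le e^{-cn},\qquad c=c(\eta)>0.\tag{15}$$

(i) The sequence $\ell_k$ is nonincreasing and $\log\ell_n=o(n)$. So (13) and (15) give
$$(\kappa+o(1))\,\ell_{\lceil(s+\eta)n\rceil}\le H_n(y_n)\le(\kappa+o(1))\,\ell_{\lfloor(s-\eta)n\rfloor}.$$
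The first two claims follow. By concavity, $L(r(s\pm\eta)n)/L(rsn)$ lies in $[1-\eta/s,\,1+\eta/s]$. The third claim therefore follows from Lemma 7 on letting $\eta\to0$.

(ii) Fix $\varepsilon>0$. By Lemma 9, if $\eta$ is small, $n$ is large and $j\in\mathcal J_n$, then
$$|\tilde g(j,y_n+p)-\tilde g(j,y_n)|\le\varepsilon\sum_{i=0}^{p-1}\tilde g(j+i,y_n).$$
Multiply by $\ell_{n-j}$, use $\ell_{n-j}\le\ell_{n-j-i}$, and sum over $j$. With (15), this gives
$$|H_n(y_n+p)-H_n(y_n)|\le\varepsilon pH_n(y_n)+Ce^{-cn}.$$
By (i), $H_n(y_n)=e^{o(n)}$. Hence $\mu_n(y_n+p)/\mu_n(y_n)\to e^{-p\theta}$.

This holds for every admissible sequence $(y_n)$, so each term of the sum in (ii) tends to $0$. It also follows that, for some $\eta'>0$ and all large $n$,
$$\mu_n(y+p)\le e^{-p\theta/2}\mu_n(y)\quad\text{whenever }|y-\alpha n|\le\eta'n.$$
This provides geometric domination up to $(\alpha+\eta')n$. The mass beyond that point is exponentially small by (14), whereas $\mu_n(y_n)=e^{o(n)}$. ∎

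*Proof of Theorem 2.* By (14), $x_n\le\alpha n+C$. Let $y_n$ be the largest point of $G_n$ not exceeding $\alpha n+\theta^{-1}\log(\kappa\ell_n/2)$. Then $y_n/n\to\alpha$, and Lemma 10(i) gives $\mu_n(y_n)\ge1$ for large $n$. Thus $x_n$ is well defined and $x_n/n\to\alpha$.

By (12),
$$a_n=\alpha n+\theta^{-1}\log(pH_n(x_n)).$$
Parts (b) and (c) now follow from Lemmas 7 and 10(i).

Since $\mu_n(x_n)\ge1>\mu_n(x_n+p)$, Lemma 10(ii) shows that $a_n-x_n$ is bounded. The same lemma then gives, for each fixed $K$,
$$\sum_{y\in G_n,\ y\ge a_n-K}\left|\mu_n(y)-e^{-\theta(y-a_n)}\right|\to0.$$
Theorem 1 yields the point process statement, and the formula for $M_n$ uniformly on $|y-a_n|\le K$. Since $0<W<\infty$ on $\mathcal S$, monotonicity in $y$ extends the uniformity to all of $G_n$. In particular $M_n-a_n$ is tight given $\mathcal S$, which proves the final equivalence. ∎

**Remark.** Take one catalyst, write $m=m_0$, and assume (LL). Kac's formula for the chain in Lemma 5 gives $\phi(0)\nu(0)=1/(m\mathbb E_0[\tau e^{-r\tau}])$. The martingale limit of [1] is $\Lambda_\infty=\ell_\infty W/\phi(0)$. Thus, uniformly in $y\in G_n$,
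$$\mathbb P(M_n\le y\mid\mathcal S)=\mathbb E\left[\exp\left(-\frac{p(m-1)\,\Lambda_\infty\,e^{-\theta(y-\alpha n)}}{m\,\mathbb E_0[\tau e^{-r\tau}]\,\psi'(\theta)\,(e^{p\theta}-1)}\right)\,\middle|\,\mathcal S\right]+o(1).$$
For $p=1$ this has the form of [1, Theorem 1.2], although the constant differs from the expressions printed in the arXiv version. No result of [1] is used in our proofs.

## 5. Proof of Theorem 3

By (12) and Lemma 10, whenever $y\in G_n$ and $y/n\to\alpha$,
$$\mu_n((y,\infty))\sim c^*e^{-\theta(y-\alpha n)}.\tag{16}$$

We first study the maximum $M_n^w$ of $Z_n^w$, for fixed $w>0$. The pairs $(k,\xi)$ of starting times and walks used by $Z^w$ form a Poisson process of intensity $w\mathbf Q$, where $\mathbf Q=\sum_{k,a}b_k(a)\,\delta_k\otimes\mathbb P_a$.

Let $E_n(f)$ be the set of pairs whose excursion contributes a particle above $\alpha n+f$ at time $n$. Then $\mathbf Q(E_n(f))=\mu_n((\alpha n+f,\infty))$. Put $\rho=e^{\psi(\theta/2)-r/2}$, which is less than $1$ by strict convexity. For $n\le n'$, the Markov property, (14) and Chernoff's bound at $\theta/2$ give
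$$\begin{aligned}\mathbf Q(E_n(f)\cap E_{n'}(f'))&\le\sum_{y>\alpha n+f}\mu_n(y)\,\mathbb P_y(S_{n'-n}>\alpha n'+f')\\&\le Ce^{-\theta(f+f')/2}\rho^{\,n'-n}.\end{aligned}\tag{17}$$

*Upper envelope.* If $\sum e^{-\theta f_n}<\infty$, then (14) and Borel–Cantelli show that $M_n^w\le\alpha n+f_n$ eventually.

Suppose the sum diverges. It still diverges if we replace $f_n$ by $f_n^+$ and keep only the $n$ with $f_n\le\sqrt n$. Make these changes and write $E_n=E_n(f_n)$. By (16), $\mathbf Q(E_n)\ge ce^{-\theta f_n}$ for large retained $n$. For any finite set $I$ of such indices, (17) gives
$$\sum_{n,n'\in I}\mathbf Q(E_n\cap E_{n'})\le C\sum_{n\in I}e^{-\theta f_n}.$$
By Cauchy–Schwarz, $\mathbf Q(\bigcup_{n\in I}E_n)\ge c\sum_{n\in I}e^{-\theta f_n}$. Hence every tail union of the $E_n$ has infinite measure, and a.s. contains a Poisson point. So, for the original sequence, $M_n^w>\alpha n+f_n^+$ infinitely often.

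*Lower envelope.* Put $h_n=\alpha n-\theta^{-1}\log\log n+\theta^{-1}\log(c^*w)$. For $y\in G_n$ with $y-h_n$ bounded, (16) gives
$$\mathbb P(M_n^w\le y)=\exp\big(-(1+o(1))\,e^{-\theta(y-h_n)}\log n\big).\tag{18}$$
Fix $\varepsilon>0$. Taking the largest $y\in G_n$ with $y\le h_n-\varepsilon$ gives a summable sequence. Since $Z_n^w$ is supported on $G_n$, it follows that $\liminf(M_n^w-h_n)\ge0$ a.s.

For the converse, call $n$ *good* if there is a point $y_n\in G_n\cap[h_n+\varepsilon,h_n+5\varepsilon]$. We use two facts.

* The integers $n$ with $\operatorname{dist}((\alpha-z_0)n,p\mathbb Z)<\varepsilon$ have bounded gaps, as for any rotation of the circle.
* There are arbitrarily large $N$ such that $\theta^{-1}\log(c^*w)-\theta^{-1}\log\log n+3\varepsilon$ is within $\varepsilon$ of $p\mathbb Z$ for all $n\in[N,2N]$. This holds because $\log\log n$ diverges while its oscillation on $[N,2N]$ tends to $0$.

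For such $N$, the good times in $[N,2N]$ have uniformly bounded gaps. Choose at least $N/(\log N)^3$ of them, spaced at least $(\log N)^2$ apart. Let $X$ count the chosen times at which $O_n=\{M_n^w\le y_n\}$ occurs.

By (18), $\mathbb P(O_n)\ge n^{-e^{-\theta\varepsilon}+o(1)}$, so $\mathbb EX\to\infty$. For distinct chosen times, the Poisson void formula and (17) give
$$1\le\frac{\mathbb P(O_n\cap O_{n'})}{\mathbb P(O_n)\mathbb P(O_{n'})}\le\exp\big(C(\log N)\,\rho^{(\log N)^2}\big)\to1.$$
Thus $\operatorname{Var}X=o((\mathbb EX)^2)$, and $\mathbb P(X>0)\to1$ along these $N$. Hence a.s. $M_n^w\le h_n+5\varepsilon$ infinitely often. We conclude that
$$\liminf_n(M_n^w-h_n)=0\quad\text{a.s.}\tag{19}$$

*Transfer to the branching process.* Since $\mathbb E_0S_1<\alpha$, the strong law shows that the finitely many exceptional excursions in (11) eventually lie below $(\alpha-\eta)n$, for some $\eta>0$. By (19), $M_n^w\ge\alpha n-o(n)$ for every rational $w>0$. So, almost surely, for all rationals $0<w<W<w'$,
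$$M_n^w\le M_n\le M_n^{w'}\quad\text{for all large }n.$$
Part (a) follows at once. Part (b) follows from (19) on letting $w\uparrow W$ and $w'\downarrow W$. ∎
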